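\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
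\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\thick}{thick}

\title{Non-commutative crepant resolutions\\ of cones over toric Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the anticanonical ring of every toric Fano threefold with terminal Gorenstein singularities has a non-commutative crepant resolution. The proof gives a way to carry such resolutions along blow-ups of toric weak Fano threefolds.
\end{abstract}

\section{Introduction}\label{sc:intro}

A \emph{non-commutative crepant resolution} (NCCR) of a normal Gorenstein domain $R$ is an algebra $\End_R(V)$, with $V$ a non-zero reflexive module, which has finite global dimension and is maximal Cohen--Macaulay over $R$ \cite{VdB}. Van den Bergh conjectured that every Gorenstein toric ring has one \cite[Conjecture 3.7]{VdB-ICM}. This is a theorem in dimension three \cite{Bro, IU, SVdB2}, and is open in higher dimensions.

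We study the four-dimensional rings
$$
 R(X) = \bigoplus_{k \ge 0} H^0(X, \cO_X(-kK_X)),
$$
where $X$ is a Gorenstein toric Fano or weak Fano threefold. Such a ring is the toric ring $R_P$ of the cone over a reflexive polytope $P$, and a blow-up of $X$ adds one lattice point to the polytope. Given a suitable NCCR for a polytope $P'$, we construct one for $P = \Conv(P', v)$ in four steps:
\begin{enumerate}
 \item The NCCR of $R_{P'}$ extends to a sheaf $\cA$ of algebras on a crepant partial resolution $\cY$ of $\Spec R_P$.
 \item The Calabi--Yau property forces a silting object of $D^b \coh \cA$ to be tilting, so that only extensions of positive degree have to be controlled.
 \item The singular space $\cY$ has a tilting bundle, which gives the first summands of a silting object.
 \item The summands of the old NCCR are brought in one at a time by silting reduction. This works as long as their stable endomorphisms are scalar along certain facets, and the new NCCR has this property again.
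\end{enumerate}
Together with toric Mori theory, this gives our main result:

\begin{theorem}\label{th:main}
If $X$ is a toric Fano threefold with terminal Gorenstein singularities, then $R(X)$ has a non-commutative crepant resolution.
\end{theorem}

The construction is not confined to terminal singularities. An NCCR is \emph{split} if $V$ is a direct sum of modules of rank one.

\begin{theorem}\label{th:blowup}
Let $X_0, \dots, X_r$ be smooth complete toric threefolds with nef anticanonical divisors. Assume for each $i \ge 1$ that either $X_i$ is the blow-up of $X_{i-1}$ along an invariant point or curve, or the fans of $X_i$ and $X_{i-1}$ have the same rays. If $R(X_0)$ has a split NCCR, then $R(X_r)$ has an NCCR.
\end{theorem}

There are $100$ varieties in Theorem \ref{th:main}, of which $18$ are smooth, and their polytopes have up to $14$ vertices \cite{Kas, Nill}. The smooth case follows from a result of Prabhu-Naik \cite[Theorem 7.8]{PN}. Polytopes with at most five vertices give rings whose class group has rank at most one, and these are covered by work of Van den Bergh \cite{VdB}, Tomonaga \cite{Tom}, and Malter and Sheshmani \cite{MS}. Other known cases of the conjecture come from quasi-symmetric representations \cite{SVdB} and from certain vector bundles on toric stacks; see Hanihara and Nakajima \cite{HN} and the list given there. These constructions give split NCCRs, which need not exist in dimension four \cite{SVdB1}. Ours allows summands of higher rank and does not use the classification of the $100$ polytopes. We do not settle the conjecture in dimension four, nor for all reflexive polytopes of dimension three; see Remark \ref{rm:limits}.

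Induction on the vertices was used for polygons by Ishii and Ueda \cite{IU}, who remove vertices instead of adding them. Step 3 above is the construction of Van den Bergh \cite{VdB-flops} and of Toda and Uehara \cite{TU}. The silting reduction in Step 4 is due to Iyama and Yang \cite{IY}.

Section \ref{sc:toric} sets up notation and states the induction step, and Section \ref{sc:silting} recalls silting reduction. Steps 1 and 2 are carried out in Section \ref{sc:partial}, Step 3 in Section \ref{sc:bundle}, and Step 4 in Section \ref{sc:object}. Theorems \ref{th:main} and \ref{th:blowup} are proved in Section \ref{sc:fano}. We work over $\bC$.

\section{Toric rings and their resolutions}\label{sc:toric}

Let $N = \bZ^4$, $M = \Hom(N, \bZ)$ and $\bT = \Spec \bC[M]$. A \emph{polytope} will mean a three-dimensional lattice polytope in $\bR^3 \times \{1\} \subset N_\bR$. Its toric ring
$$
 R_P = \bigoplus_{m \in M,\ m|_P \ge 0} \bC\, x^m
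$$
is a normal Gorenstein domain of dimension four. A face $F$ of $P$ determines an affine toric open subset $U_F \subset \Spec R_P$. If $F$ is a facet, then $U_F = \{x^{m_F} \ne 0\}$, where $m_F \in M$ is the primitive element which is zero on $F$ and non-negative on $P$.

A lattice simplex is \emph{empty} if its only lattice points are its vertices. If $F$ is an empty triangle, then $U_F$ is smooth. We call a facet \emph{double} if it is the union of two empty triangles meeting along an edge.

Let $R = R_P$, and let $V = V_0 \oplus \dots \oplus V_s$ be a direct sum of $R$-modules with $\Lambda = \End_R(V)$. We put
$$
 \Lambda_i = \End_R(V_i) / [V_0 \oplus \dots \oplus V_{i-1}].
$$
Here and below, $[W]$ is the ideal of morphisms which factor through a finite direct sum of copies of $W$.

\begin{definition}\label{df:adapted}
An \emph{adapted NCCR} of $R$ is an NCCR $\Lambda = \End_R(V)$ with an ordered decomposition $V = V_0 \oplus \dots \oplus V_s$ such that
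\begin{enumerate}
 \item each $V_i$ is $M$-graded and $V_0 = R$, and
 \item the map $R \to \Lambda_i$ is surjective over $U_F$ for every $i$ and every double facet $F$ of $P$.
\end{enumerate}
\end{definition}

The modules $V_i$ need not be indecomposable.

\begin{lemma}\label{lm:base}
If $R_P$ has a split NCCR, then it has an adapted one. This is the case if $P$ has at most five vertices, or if $P$ is the polytope of $(\bP^1)^3$.
\end{lemma}

\begin{proof}
Reflexive modules of rank one admit $M$-gradings and have endomorphism ring $R_P$. A twist by such a module makes $V_0$ free without changing $\Lambda$. This proves the first statement.

A Gorenstein toric ring of dimension $d$ whose cone has at most $d+1$ rays has a split NCCR \cite{Tom, MS}. The line bundles $\cO(a,b,c)$ on $(\bP^1)^3$ with $a, b, c \in \{0,1\}$ pull back to a tilting bundle on the total space of the canonical bundle, and hence give a split NCCR \cite[Section 7]{VdB}.
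\end{proof}

Let $P'$ be a polytope and $v \notin P'$ be a lattice point of $\bR^3 \times \{1\}$. A facet $F$ of $P'$ is \emph{visible} if $h_F = -m_F(v)$ is positive. The polytope $P = \Conv(P', v)$ is subdivided into $P'$ and the pyramids $\Conv(F, v)$ over the visible facets.

\begin{theorem}\label{th:step}
Assume one of the following:
\begin{itemize}
 \item[\rm (I)] There is one visible facet $F$, the pyramid $\Conv(F, v)$ is an empty tetrahedron, and $h_F \le 2$.
 \item[\rm (II)] There is one visible facet $F$, it is double, and $h_F = 1$.
 \item[\rm (III)] There are two visible facets $F_1$ and $F_2$, they are empty triangles, and $h_{F_1} = h_{F_2} = 1$.
\end{itemize}
If $R_{P'}$ has an adapted NCCR, then so does $R_P$.
\end{theorem}

The proof takes up Sections \ref{sc:partial}--\ref{sc:object}.

\section{Silting objects}\label{sc:silting}

Let $\cT$ be a triangulated category, linear over a noetherian ring $R$, such that $\bigoplus_n \Hom(E, E'[n])$ is a finitely generated $R$-module for all objects $E$ and $E'$. An object $U$ is \emph{presilting} if $\Hom(U, U[n]) = 0$ for $n > 0$. It is \emph{silting} if in addition the thick subcategory $\thick U$ that it generates is $\cT$. For a presilting object $U$, put
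$$
 \cZ_U = \{ E \in \cT \mid \Hom(U, E[n]) = \Hom(E, U[n]) = 0 \text{ for } n > 0 \}.
$$

\begin{theorem}[{Iyama and Yang \cite[Section 3]{IY}}]\label{th:IY}
Let $U$ be a presilting object of $\cT$.
\begin{enumerate}
 \item Every object of $\cT$ is isomorphic in $\cT / \thick U$ to an object of $\cZ_U$.
 \item For $E, E' \in \cZ_U$, the quotient functor induces isomorphisms
 \begin{align*}
  \Hom_\cT(E, E') / [U] &\cong \Hom_{\cT / \thick U}(E, E'), \\
  \Hom_\cT(E, E'[n]) &\cong \Hom_{\cT / \thick U}(E, E'[n]), \qquad n > 0.
 \end{align*}
\end{enumerate}
\end{theorem}

We call an object of $\cZ_U$ as in the first statement a \emph{lift} of the given object. If $E$ is presilting in $\cT / \thick U$ and $\widetilde{E}$ is a lift of $E$, then $U \oplus \widetilde{E}$ is presilting in $\cT$, and it generates the same thick subcategory as $U \oplus E$.

\begin{remark}\label{rm:graded}
A lift can be constructed as follows. Take the largest $n > 0$ with $\Hom(U, E[n]) \ne 0$. Generators of this module define a morphism $U^{\oplus a}[-n] \to E$, and we replace $E$ by its cone. This lowers $n$, so after finitely many steps there is no such $n$. Then remove the modules $\Hom(E, U[n])$ for $n > 0$ by the dual procedure, which preserves the vanishing already obtained. In our application $U$ and $E$ are $\bT$-equivariant complexes. Choosing homogeneous generators then gives an equivariant lift.
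\end{remark}

\section{A sheaf of algebras on a partial resolution}\label{sc:partial}

From here to the end of Section \ref{sc:object} we are in the situation of Theorem \ref{th:step}. Put $R = R_P$ and $R' = R_{P'}$, and fix an adapted NCCR
$$
 \Lambda' = \End_{R'}(V'), \qquad V' = V'_0 \oplus \dots \oplus V'_s.
$$
The idempotent corresponding to $V'_i$ is denoted by $e_i$. A reflexive module over a regular local ring is free if its endomorphism ring is free \cite[Theorem 4.4]{AG}. Hence $V'$ is locally free on the smooth locus of $\Spec R'$.

Give $S = R'[z]$ the $\bZ$-grading with $\deg x^m = -m(v)$ and $\deg z = 1$. The degree zero part $S_0$ is identified with $R$ by $x^m z^{m(v)} \mapsto x^m$. Consider
$$
 \cY = [(\Spec S \setminus V(S_{>0})) / \Gm], \qquad \pi : \cY \to \Spec R,
$$
with its tautological line bundles $\cO(k)$. The element $z$ is a section of $\cO(1)$, and we write $D$ for its zero locus. For a visible facet $F$, the monomial $x^{m_F}$ is a section of $\cO(h_F)$.

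If $m$ is non-negative on $P'$ and $m(v) < 0$, then the face of $P'$ on which $m$ vanishes lies in a visible facet. So $\cY$ is covered by the charts
\begin{equation}\label{eq:charts}
 \{z \ne 0\} = \Spec R', \qquad
 \{x^{m_F} \ne 0\} = [(U_F \times \bA^1) / \Gm],
\end{equation}
where $F$ runs over the visible facets. The coarse moduli space of $\cY$ is the toric variety of the subdivision of $P$ into $P'$ and the pyramids. It is projective and birational over $\Spec R$, and $D$ is a relatively ample $\bQ$-Cartier divisor corresponding to $v$. The only point which can have a non-trivial stabilizer is the fixed point of the pyramid in case (I). Since all the rays are generated by points of height one, $\cY$ is Gorenstein and $\pi^! R \cong \cO$.

\begin{lemma}\label{lm:vanishing}
\begin{enumerate}
 \item A quasi-coherent sheaf on $\cY$ has no cohomology in degrees $\ge 2$ in cases {\rm (I)} and {\rm (II)}, and none in degrees $\ge 3$ in case {\rm (III)}.
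 \item One has $H^n(\cY, \cO(k)) = 0$ for $n > 0$ and $k \ge -1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from the \v{C}ech complex of the covering \eqref{eq:charts}. For $k \ge 0$, the second is Demazure vanishing for a nef $\bQ$-Cartier divisor on a toric variety whose fan has convex support \cite[Theorem 9.2.3]{CLS}.

The support of the fan of $D$ is the image in $N_\bR / \bR v$ of the cone over $P$. It is convex, so $\cO_D$ has no higher cohomology. Moreover $H^0(\cO_D)$ is spanned by the $x^m$ with $m(v) = 0$ and $m|_P \ge 0$, so that $H^0(\cO) \to H^0(\cO_D)$ is surjective. The case $k = -1$ now follows from the sequence $0 \to \cO(-1) \to \cO \to \cO_D \to 0$.
\end{proof}

The $M$-grading of $V'$ makes $\Lambda'[z]$ a $\bZ$-graded $S$-algebra. Let $\cA$ be the associated sheaf of algebras on $\cY$, and put
$$
 \cT = D^b \coh \cA, \qquad \cP_i = e_i \cA.
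$$
Since $\Lambda'[z]$ has finite global dimension, the locally projective modules $\cP_i(k)$ generate $\cT$ as a thick subcategory. They are compact generators of $D(\Qcoh \cA)$, and
$$
 \RHom(\cP_i, \cF) = R\Gamma(\cY, \cF e_i).
$$
As $\pi$ is proper, $\cT$ satisfies the finiteness assumption of Section \ref{sc:silting}. Since $e_0 \cA e_0 = \cO$, the functor $- \otimes \cP_0$ from perfect complexes on $\cY$ to $\cT$ is fully faithful. All these objects are $\bT$-equivariant, where $\bT$ acts trivially on $z$.

\begin{proposition}\label{pr:CY}
Let $T$ be a silting object of $\cT$ which has $\cP_0$ as a direct summand, and put $V = \Hom(\cP_0, T)$. Then $\End(T) \cong \End_R(V)$, and this algebra is an NCCR of $R$.
\end{proposition}

\begin{proof}
The sheaf $\cA$ is maximal Cohen--Macaulay. Its trace pairing is perfect in codimension one, and therefore identifies $\cA$ with its $\cO$-dual as a bimodule. Grothendieck duality and $\pi^! R \cong \cO$ give
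$$
 \RHom(T, T) \cong \RHom_R(\RHom(T, T), R).
$$
The left-hand side has cohomology in degrees $\le 0$, so the right-hand side has cohomology in degrees $\ge 0$. Thus $\RHom(T, T)$ is a module $\Lambda$ placed in degree zero, and $\Ext_R^n(\Lambda, R) = 0$ for $n > 0$. In other words, $T$ is tilting and $\Lambda$ is maximal Cohen--Macaulay. Its direct summand $V$ is then reflexive.

Over the union of the open sets $U_w$, where $w$ runs over the vertices of $P$, the morphism $\pi$ is an isomorphism and $\cP_0$ is a local progenerator. Hence the natural map $\Lambda \to \End_R(V)$ is an isomorphism in codimension one. It is an isomorphism everywhere because both sides are reflexive.

For the global dimension we argue as in \cite[Lemma 3.3]{TU}. The functor $\RHom(T, -)$ is an equivalence from $D(\Qcoh \cA)$ to $D(\Lambda)$, and it sends $D^{\le n}$ into $D^{\le n+c}$ for some constant $c$. A finitely generated $\Lambda$-module $W$ corresponds to a complex $E$ which is bounded above and has coherent cohomology. For $n < -c$, the morphism $\tau_{\le n} E \to E$ corresponds to a morphism from an object of $D^{<0}(\Lambda)$ to $W$, so it is zero. Therefore $E$ belongs to $\cT$, and $W$ is perfect. It follows that the localization of $\Lambda$ at any maximal ideal of $R$ has finite global dimension. This dimension is four by \cite[Lemma 4.2]{VdB}, so $\Lambda$ has global dimension four.
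\end{proof}

\section{A tilting bundle on the partial resolution}\label{sc:bundle}

The following is the construction of \cite{VdB-flops, TU}. We give the proof, since $\cY$ may be a stack and we need to know the first two summands.

\begin{proposition}\label{pr:bundle}
There is a $\bT$-equivariant vector bundle $B$ on $\cY$ such that $\cO \oplus \cO(1) \oplus B$ has no higher self-extensions, and
$$
 \thick(\cO \oplus \cO(1) \oplus B)
 = \thick(\cO \oplus \cO(1) \oplus \cO(2))
 = \thick \{ \cO(k) \mid k \in \bZ \}.
$$
\end{proposition}

\begin{proof}
We start with the second equality. The middle category contains $\cO_D(1)$ and $\cO_D(2)$, and it suffices to show that it contains every $\cO_D(k)$. In cases (I) and (II), the section $x^{m_F}$ trivializes $\cO_D(h_F)$, and $h_F \le 2$. In case (III), the sections $x^{m_{F_1}}$ and $x^{m_{F_2}}$ have no common zero on $D$, and give exact sequences
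$$
 0 \to \cO_D(k-1) \to \cO_D(k)^{\oplus 2} \to \cO_D(k+1) \to 0.
$$
The claim follows in each case.

Put $U = \cO \oplus \cO(1)$. By Lemma \ref{lm:vanishing} one has $\Ext^n(U, U \oplus \cO(2)) = 0$ for $n > 0$. Choose a finite direct sum $U'$ of copies of $\cO$ and $\cO(1)$ and a morphism $U' \to \cO(2)$ such that $\Hom(U, U') \to \Hom(U, \cO(2))$ is surjective.

In case (III) we can and do take $U'$ to be a sum of copies of $\cO(1)$. Indeed, the Koszul complex
$$
 0 \to \cO(-1) \to \cO^{\oplus 3} \to \cO(1)^{\oplus 3} \to \cO(2) \to 0
$$
of $z$, $x^{m_{F_1}}$ and $x^{m_{F_2}}$ is exact, and $H^1(\cO) = H^2(\cO(-1)) = 0$. So every morphism $\cO \to \cO(2)$ factors through $\cO(1)^{\oplus 3}$.

Since $\cO(2)$ is globally generated, we obtain an exact sequence of vector bundles
$$
 0 \to K \to U' \to \cO(2) \to 0.
$$
For $n > 0$ it gives $\Ext^n(U, K) = 0$, and then
$$
 \Ext^n(K, K) \cong H^{n+1}(K(-2)), \qquad
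 \Ext^n(K, U) \cong H^{n+1}(U(-2)).
$$
By Lemma \ref{lm:vanishing}, both groups vanish for $n \ge 2$, and also for $n = 1$ in cases (I) and (II). In case (III), the group $H^2(K(-2))$ lies in an exact sequence between $H^1(\cO)$ and a sum of copies of $H^2(\cO(-1))$, so it is zero. Thus $K$ has no higher self-extensions in any of the three cases.

Generators of the $R$-module $\Ext^1(K, U)$ define an extension
$$
 0 \to U^{\oplus a} \to B \to K \to 0
$$
with $\Ext^1(B, U) = 0$. The long exact sequences show that $\Ext^n(B, U)$, $\Ext^n(U, B)$ and $\Ext^n(B, K)$ vanish for $n > 0$, and hence so does $\Ext^n(B, B)$. The two exact sequences give the first equality of thick subcategories. Finally, $B$ is equivariant if all generators are chosen homogeneous.
\end{proof}

\section{A tilting object over the sheaf of algebras}\label{sc:object}

Consider the filtration $\cT_0 \subset \dots \subset \cT_s = \cT$ given by
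$$
 \cT_i = \thick \{ \cP_j(k) \mid j \le i,\ k \in \bZ \}.
$$
By Proposition \ref{pr:bundle}, the object $\cP_0 \oplus \cP_0(1) \oplus (B \otimes \cP_0)$ is silting in $\cT_0$. We next compute morphisms in the quotients $\cT / \cT_{i-1}$.

Fix $i \ge 1$ and put $e = e_0 + \dots + e_{i-1}$. Resolve the graded $e \Lambda' e$-module $e_i \Lambda' e$ by finitely generated graded projective modules, and form
$$
 C_i = \operatorname{Cone}\bigl( e_i \Lambda' e \otimes^{L}_{e \Lambda' e} e \Lambda' \to e_i \Lambda' \bigr).
$$
This complex has finitely generated cohomology modules, in degrees $\le 0$, and they are killed by $e$. They vanish on the smooth locus of $\Spec R'$, since $e_0$ generates the unit ideal of $\Lambda'$ there. Moreover $H^0(C_i) e_i = \Lambda'_i$.

Let $\cC_i$ be the complex of $\cA$-modules associated with $C_i \otimes_{R'} S$, and put
$$
 \cE_i = \cC_i e_i, \qquad \cG_i = \mathcal{H}^0(\cE_i).
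$$
The sheaf $\cG_i$ is associated with $\Lambda'_i \otimes_{R'} S$, so it has a unit map $\cO \to \cG_i$.

\begin{lemma}\label{lm:quotient}
For all integers $a$, $b$ and $n$, one has
$$
 \Hom_{\cT / \cT_{i-1}}(\cP_i(a), \cP_i(b)[n]) \cong H^n(\cY, \cE_i(b-a)).
$$
\end{lemma}

\begin{proof}
The complex $\cC_i(b)$ is right orthogonal to $\cT_{i-1}$, and the cone of $\cP_i(b) \to \cC_i(b)$ lies in the localizing subcategory of $D(\Qcoh \cA)$ generated by $\cT_{i-1}$. So $\cC_i(b)$ is the Bousfield localization of $\cP_i(b)$. Since $\cT$ consists of compact objects, $\cT / \cT_{i-1}$ embeds fully faithfully in the quotient by this localizing subcategory \cite[Theorem 2.1]{Nee}. The left-hand side is therefore $\Hom(\cP_i(a), \cC_i(b)[n])$.
\end{proof}

\begin{proposition}\label{pr:layer}
For $i \ge 1$, the object $\cP_i \oplus \cP_i(1)$ is silting in $\cT_i / \cT_{i-1}$.
\end{proposition}

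\begin{proof}
In cases (I) and (III), the open set $U_F$ is smooth for every visible facet $F$. So the cohomology sheaves of $\cC_i$ are supported on closed subsets of $\cY$ which lie in the affine chart $\{z \ne 0\}$. They have no higher cohomology, and Lemma \ref{lm:quotient} shows that $\cP_i \oplus \cP_i(1)$ is presilting in the quotient. In addition, $z : \cC_i(k) \to \cC_i(k+1)$ is a quasi-isomorphism. Hence all the $\cP_i(k)$ become isomorphic in the quotient, which proves generation.

In case (II), Lemma \ref{lm:vanishing} gives $H^n(\cE_i(k)) = 0$ for $n \ge 2$ and $H^1(\cE_i(k)) = H^1(\cG_i(k))$. Since $\Lambda'$ is adapted and $F$ is double, the unit map $\cO \to \cG_i$ is surjective on the chart $\{x^{m_F} \ne 0\}$. Its cokernel is thus supported in the affine chart and has no higher cohomology. As $H^2$ vanishes on $\cY$, the map
$$
 H^1(\cO(k)) \to H^1(\cG_i(k))
$$
is surjective. The source is zero for $k \ge -1$, so $\cP_i \oplus \cP_i(1)$ is presilting in the quotient. Generation follows from the exact sequences
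$$
 0 \to \cP_i(k-1) \to \cP_i(k)^{\oplus 2} \to \cP_i(k+1) \to 0
$$
defined by $z$ and $x^{m_F}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:step}]
Put
$$
 T_0 = \cP_0, \qquad T_1 = \cP_0(1), \qquad T_2 = B \otimes \cP_0.
$$
Let $1 \le i \le s$, and suppose that $U = T_0 \oplus \dots \oplus T_{2i}$ is an equivariant silting object of $\cT_{i-1}$. Let $T_{2i+1}$ and $T_{2i+2}$ be equivariant lifts of $\cP_i$ and $\cP_i(1)$ to $\cZ_U$. By Theorem \ref{th:IY} and Proposition \ref{pr:layer}, the object $T_0 \oplus \dots \oplus T_{2i+2}$ is silting in $\cT_i$.

In this way we obtain a silting object $T = \bigoplus_j T_j$ of $\cT$. By Proposition \ref{pr:CY}, the $M$-graded modules $V_j = \Hom(\cP_0, T_j)$ give an NCCR $\Lambda$ of $R$, with $V_0 = R$ and
$$
 \Lambda_j = \End(T_j) / [T_0 \oplus \dots \oplus T_{j-1}].
$$

It remains to check the second condition of Definition \ref{df:adapted}. The rings $\Lambda_0$ and $\Lambda_1$ are quotients of $R$. By Theorem \ref{th:IY} and Lemma \ref{lm:quotient}, the rings $\Lambda_{2i+1}$ and $\Lambda_{2i+2}$ are quotients of $H^0(\cY, \cE_i)$ for $i \ge 1$. Let $G$ be a double facet of $P$ and put $\cY_G = \pi^{-1}(U_G)$. This is the toric variety of the subdivision induced on $G$. There are two cases.

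\emph{The facet $G$ is not subdivided.} Then $\cY_G \cong U_G$ is affine. The bundle $B$ is a direct summand of a trivial bundle on it, so $\Lambda_2$ vanishes over $U_G$. For $i \ge 1$ one has $H^0(\cY_G, \cE_i) = H^0(\cY_G, \cG_i)$, so it suffices to see that $\cO \to \cG_i$ is surjective on $\cY_G$. If $v \notin G$, then $G$ is a double facet of $P'$, and this holds because $\Lambda'$ is adapted. If $v \in G$, then $\cY_G$ lies in a chart $\{x^{m_F} \ne 0\}$, and surjectivity there was shown in the proof of Proposition \ref{pr:layer}.

\emph{The facet $G$ is subdivided.} Then $v \in G$. The face $G' = G \cap P'$ of $P'$ is two-dimensional, since otherwise $G$ would be a face of one pyramid. As $G$ has normalized area two, its cells are the empty triangles $G'$ and $\Conv(\ell, v)$ for an edge $\ell$ of $G'$. So $\cY_G$ is covered by $U_{G'}$ and $(U_\ell \times \bA^1) / \Gm$. Both $U_{G'}$ and $U_\ell$ are smooth, and hence $\cE_i$ is acyclic on $\cY_G$ for all $i \ge 1$. Thus $\Lambda_j$ vanishes over $U_G$ for $j \ge 3$.

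Finally, $D \cap \cY_G \cong \bA^2 \times \Gm$ in this case, so $\cO_D(2) \cong \cO_D(1)$ on $\cY_G$. It follows that the restrictions of $\cO(2)$ and of $B$ to $\cY_G$ lie in $\thick(\cO \oplus \cO(1))$. Theorem \ref{th:IY}, applied on $\cY_G$, shows that $\Lambda_2$ vanishes over $U_G$ as well.
\end{proof}

\section{Toric Fano threefolds}\label{sc:fano}

In this section we write relations among lattice points in $\bZ^3$, which is identified with $\bZ^3 \times \{1\}$ when toric rings are formed.

Let $X$ be a smooth complete toric threefold such that $-K_X$ is nef. The convex hull $P_X$ of the primitive generators of its rays is a reflexive polytope, and $R(X) = R_{P_X}$. The maximal cones of the fan cut $\partial P_X$ into empty triangles, and $P_X$ is the union of the tetrahedra spanned by the origin and these triangles.

\begin{proposition}\label{pr:blowup}
Let $X \to X'$ be the blow-up of a smooth complete toric threefold along an invariant point or curve, and assume that $-K_X$ and $-K_{X'}$ are nef. If $R(X')$ has an adapted NCCR, then so does $R(X)$.
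\end{proposition}

\begin{proof}
Let $v$ be the generator of the new ray. The polytope $P_X$ is the union of $P_{X'}$ and the tetrahedra $\Conv(\tau, v)$, where $\tau$ runs over the one or two triangles of $X'$ whose cones contain $v$. So the union of the visible facets of $P_{X'}$ is the union of these triangles. Each facet of $P_{X'}$ is defined by $u = 1$ for an integral linear form $u$.

If the center is a point, then $v = a + b + c$, where $a$, $b$ and $c$ are the vertices of $\tau$. Thus $u(v) = 3$ and $h_\tau = 2$. The tetrahedron $\Conv(\tau, v)$ is empty, and we are in case (I) of Theorem \ref{th:step}.

If the center is a curve, then $v = a + b$, where $[a, b]$ is the common edge of the two triangles. Thus $u(v) = 2$ and $h_F = 1$ for each visible facet $F$. We are in case (II) if the two triangles are coplanar, and in case (III) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:blowup}]
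The ring $R(X_i)$ depends only on the rays of the fan. So the theorem follows from Lemma \ref{lm:base} and Proposition \ref{pr:blowup}.
\end{proof}

Toric Fano threefolds with terminal Gorenstein singularities correspond to reflexive polytopes whose boundary lattice points are all vertices. We call such a polytope \emph{terminal}. Its facets are empty triangles, and parallelograms with no lattice points other than their vertices. A choice of a diagonal in each parallelogram gives a smooth complete toric threefold $X$ with $-K_X$ nef and $P_X = P$, which we call a \emph{model} of $P$. The invariant curves on $X$ of anticanonical degree zero are those given by the diagonals.

We say that a vertex $w$ of $P$ is \emph{special} if it lies on exactly three edges, and the other endpoints of these edges add up to $2w$.

\begin{lemma}\label{lm:special}
No edge of a terminal polytope joins two special vertices.
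\end{lemma}

\begin{proof}
Suppose that $w$ and $w'$ are special and adjacent. Write
$$
 2w = w' + c + d, \qquad 2w' = w + c' + d',
$$
where $c$ and $c'$ lie on one of the two facets containing $[w, w']$, and $d$ and $d'$ lie on the other. The difference $c' - c$ is $0$ if the first facet is a triangle, and $w' - w$ if it is a parallelogram. The same holds for $d' - d$. On the other hand, subtracting the two equations gives $(c' - c) + (d' - d) = 3(w' - w)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{pr:reduction}
Let $P$ be a terminal polytope with at least six vertices, other than that of $(\bP^1)^3$. Then some model of $P$ is the blow-up along an invariant point or curve of a smooth complete toric threefold $X'$ with $-K_{X'}$ nef.
\end{proposition}

\begin{proof}
Note first that if a model $X$ is a blow-up of $X'$, then $-K_{X'}$ is non-negative on every curve other than the center, as one sees from its strict transform. So $-K_{X'}$ is nef unless the center is a curve of negative anticanonical degree.

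Let $E$ be the sum of the toric divisors $D_w$ over all special vertices $w$. Take a small generic perturbation $\sum_p f(p) D_p$ of $-E$ with rational coefficients. In each parallelogram with vertices satisfying $a + c = b + d$, choose the diagonal $[b, d]$ if $f(a) + f(c) > f(b) + f(d)$, and $[a, c]$ otherwise. On the resulting model $X$, the perturbed divisor is ample relative to the Fano variety of $P$. So $X$ is projective, and $E \cdot C \le 0$ for every invariant curve $C$ with $K_X \cdot C = 0$.

If $E \ne 0$, choose an extremal ray $\rho$ of $X$ with $E \cdot \rho > 0$. It satisfies $K_X \cdot \rho < 0$ by the choice of $X$. If $E = 0$, let $\rho$ be any extremal ray with $K_X \cdot \rho < 0$. By the classification of extremal contractions \cite{Mori, Reid}, the contraction of $\rho$ is one of the following:
\begin{itemize}
 \item[(a)] the contraction of a divisor $D_w \cong \bP^2$ with normal bundle $\cO(-2)$,
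 \item[(b)] the blow-up of a smooth toric threefold $X'$ along an invariant point or curve,
 \item[(c)] a projective bundle over a smooth toric variety of dimension at most two.
\end{itemize}

In case (a) the vertex $w$ is special, so $E \ne 0$. Its three neighbors are not special by Lemma \ref{lm:special}. Hence $E \cdot \rho < 0$, and this case does not occur.

In case (b) we are done unless the center is a curve $C$ with $-K_{X'} \cdot C < 0$. Suppose that this happens. Let $C$ correspond to $[a, b]$, with adjacent generators $c$ and $d$, and write
$$
 c + d = \alpha a + \beta b, \qquad \alpha \ge \beta.
$$
Then $\alpha + \beta \ge 3$. With $w = a + b$, the curve on $X$ given by $[w, a]$ has the relation $c + d = \beta w + (\alpha - \beta) a$. Its anticanonical degree $2 - \alpha$ is non-negative, so $(\alpha, \beta)$ is $(2, 2)$ or $(2, 1)$. The first possibility makes $w$ the midpoint of $c$ and $d$, although $w$ is a vertex of $P$. In the second, $[w, a]$ is a diagonal and $b + c + d = 2w$. Thus $w$ is special, and $b$ is not. A fiber of $D_w \to C$ has intersection number $1$ with $D_a$ and $D_b$, $-1$ with $D_w$, and $0$ with the other toric divisors. Hence $E \ne 0$ and $E \cdot \rho \le 0$, a contradiction.

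In case (c), the threefold $X$ is a $\bP^1$-bundle over a smooth toric surface, since it has at least six rays. Its generators are $\pm e$ and a cyclic sequence $w_1, \dots, w_n$ with $n \ge 4$, and they satisfy
$$
 w_{i-1} + w_{i+1} = n_i w_i + k_i e.
$$
Nefness of $-K_X$ gives $n_i + |k_i| \le 2$. Since no vertex is a midpoint of two others, the pairs $(n_i, k_i) = (2, 0)$ and $(0, \pm 2)$ do not occur. In particular $n_i \le 1$ for all $i$, so the base either has a $(-1)$-curve or is $\bP^1 \times \bP^1$. After changing the sign of $e$ and renumbering if necessary, one of the following holds.
\begin{itemize}
 \item $(n_i, k_i) = (1, 0)$ for some $i$. Then $X$ is the blow-up of a $\bP^1$-bundle along a fiber, which has anticanonical degree two.
 \item $(n_i, k_i) = (1, 1)$ for some $i$. Then $[w_i, e]$ is a diagonal. In the model with the other diagonal, $w_i$ has the three neighbors $w_{i-1}$, $w_{i+1}$ and $-e$, and it is their sum. This model is the blow-up of a point.
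 \item The base is $\bP^1 \times \bP^1$, and $w_1 + w_3 = e$ and $w_2 + w_4 = k e$ with $|k| \le 1$. Here we use that $X$ is not $(\bP^1)^3$. Then $X$ is the blow-up along a curve $[w_1, w_3]$ of anticanonical degree $2 - 2k \ge 0$.
\end{itemize}
Each of these gives the required $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We show that $R_P$ has an adapted NCCR for every terminal polytope $P$, by induction on the number of vertices. Lemma \ref{lm:base} covers polytopes with at most five vertices and the polytope of $(\bP^1)^3$. For any other $P$, take $X'$ as in Proposition \ref{pr:reduction}. The boundary lattice points of the reflexive polytope $P_{X'}$ are all but one of the vertices of $P$. So $P_{X'}$ is terminal and has fewer vertices. The ring $R(X')$ has an adapted NCCR by induction, and so does $R_P$ by Proposition \ref{pr:blowup}.
\end{proof}

\begin{remark}\label{rm:limits}
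Terminality is used only in Lemma \ref{lm:special} and Proposition \ref{pr:reduction}. A general reflexive polytope need not have a model that blows down to a smooth threefold with nef anticanonical divisor. Removing an arbitrary vertex can leave several visible facets with $h_F > 1$. Then $\cO(1)$ is not globally generated and $H^2$ need not vanish on $\cY$, so the proof of Proposition \ref{pr:bundle} does not apply.
\end{remark}

\end{document}
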